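# A short proof of the Dunkl–Gorin eigenvalue formulas for Heckman–Polychronakos operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunkl and Gorin computed the sum of the eigenvalues of $\mathcal P_m=\sum_i(x_i\mathcal D_i)^m$ over the eigenfunctions with a given leading partition and symmetry type. They deduced the eigenvalues on Jack polynomials. We obtain their formula by applying a resolvent to a linear relation satisfied by a single monomial. The argument treats all partitions and symmetry types at once, and gives the eigenvalues themselves as the spectrum of an explicit element of the group algebra of $S_N$. We also include a short proof that the joint eigenfunctions exist. No result about Dunkl or Cherednik operators is assumed.

## 1. Introduction

### Notation

The group $S_N$ acts on $\mathbb C[x_1,\dots,x_N]$ by $gx_i=x_{g(i)}$, and $s_{ij}$ denotes a transposition. Put

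$$
\pi_i=x_i\mathcal D_i=x_i\partial_i+\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-s_{ij}),\qquad \mathcal P_m=\sum_{i=1}^N\pi_i^m .
$$

Clearly $g\pi_i=\pi_{g(i)}g$, so $\mathcal P_m$ commutes with $S_N$.

For $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$, let $V_\lambda$ be the span of the $S_N$-orbit of $x^\lambda$. With $\prec$ the dominance order, set

$$
W_\lambda=\bigoplus_{\mu\preceq\lambda}V_\mu,\qquad W'_\lambda=\bigoplus_{\mu\prec\lambda}V_\mu .
$$

For $\tau\vdash N$, let $U_\tau$ be the irreducible $S_N$-module, with character $\chi^\tau$ and dimension $\dim\tau$. Let $V_{\lambda;\tau}$ be the $\tau$-isotypic component of $V_\lambda$.

The *blocks* $B_1,\dots,B_p$ are the maximal intervals of $\{1,\dots,N\}$ on which $\lambda$ is constant, listed from left to right. Let $n_a=|B_a|$, and let $d_a$ be the value of $\lambda$ on $B_a$. Put

$$
\ell_i=\lambda_i+\theta(N-i),\qquad \tilde\ell_a=d_a+\theta(n_{a+1}+\dots+n_p).
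$$

For nonempty $A\subset\{1,\dots,p\}$, let $h_r^A=h_r(\tilde\ell_a:a\in A)$ be the complete homogeneous polynomial, with $h_r=0$ for $r<0$. Thus

$$
\prod_{a\in A}\frac1{u-\tilde\ell_a}=\sum_{m\ge0}h^A_{m+1-|A|}\,u^{-m-1}. \tag{1}
$$

A *chain* is a nonempty set $I=\{i_1<\dots<i_k\}\subset\{1,\dots,N\}$ with at most one point in each block. Write $A(I)=\{a:I\cap B_a\neq\emptyset\}$ and

$$
c_I=s_{i_ki_{k-1}}\cdots s_{i_3i_2}s_{i_2i_1}.
$$

This is the cycle $(i_k,\dots,i_1)$, and it is the identity when $k=1$. Let $H=S_{n_1}\times\dots\times S_{n_p}$ be the stabilizer of $x^\lambda$, and let $e=|H|^{-1}\sum_{g\in H}g$. The averaged characters of [DG] are

$$
\chi^\tau[A;\mathbf n]=\chi^\tau(c_Ie),\qquad\text{where } A(I)=A .
$$

The choice of $I$ does not matter, since the resulting cycles are conjugate under $H$. The orientation of the cycle does not matter either, since $\chi^\tau(g^{-1})=\chi^\tau(g)$.

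### The theorem

**Theorem 1** (Dunkl–Gorin [DG, Theorems 4.3, 5.4 and 3.1]). *Let $\theta$ be a positive number or a formal variable. In the second case, take scalars in an algebraic closure of $\mathbb C(\theta)$.*

**(a)** *The polynomial ring has a basis of joint eigenfunctions of all the $\mathcal P_m$ of the form*
$$
F_{\lambda,\tau,r}\in V_{\lambda;\tau}+W'_\lambda,\qquad 1\le r\le\dim V_{\lambda;\tau}.
$$
*Consequently, every polynomial eigenfunction is a combination of basis elements with the same eigenvalue.*

**(b)** *For any such basis, the eigenvalues of $\mathcal P_m$ satisfy*
$$
\sum_r\operatorname{eig}_m(\lambda,\tau,r)=\dim\tau\sum_{\emptyset\ne A\subset\{1,\dots,p\}}(-\theta)^{|A|-1}\,h^A_{m+1-|A|}\;\chi^\tau[A;\mathbf n]\prod_{a\in A}n_a . \tag{2}
$$

**(c)** *The Jack polynomial $J_\lambda$ is an eigenfunction of $\mathcal P_m$ with eigenvalue*
$$
\operatorname{eig}_m(\lambda)=\sum_{\emptyset\ne S\subset\{1,\dots,N\}}(-\theta)^{|S|-1}h_{m+1-|S|}(\ell_i:i\in S). \tag{3}
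$$

Formula (2) is the most general result of [DG]. Its case $p=N$ is their Theorem 5.1, which includes the skew-symmetric eigenvalues.

### Previous proofs

The operators $\mathcal P_m$ and their commutativity go back to Heckman [H] and Polychronakos [P].

The only proof of (2) that I know is the one in [DG]. It expands the leading part of $\pi_1^m$ on every monomial of $V_\lambda$, multiplies by the central idempotent of $\tau$, and extracts the diagonal entries. The result is a fourfold sum over cycle lengths, monomials, index sequences and stabilizer elements. Counting arguments then regroup this sum and identify its polynomial weights. This is done first for distinct parts and then in general. Dunkl [D2, D3] later evaluated $\chi^\tau[A;\mathbf n]$ for special shapes $\tau$.

For (3), Liu [L, §3] recently gave a direct proof, which also covers a one-parameter deformation. It uses a scalar recurrence in $m$ for the coefficient of $x^\lambda$ in $\pi_i^mJ_\lambda$. That argument relies on the symmetry of $J_\lambda$ and does not treat (2).

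### What is new

We replace the trace computation by an identity for one vector, which proves more than (2). Define an element of the group algebra by

$$
Y_m=\sum_{\text{chains }I}(-\theta)^{|I|-1}\,h^{A(I)}_{m+1-|I|}\;c_I .
$$

**Theorem 2.** *Let $\theta$ be any complex number or a formal variable. The operators $\pi_i$ preserve $W_\lambda$ and $W'_\lambda$, and*
$$
\mathcal P_m\,x^\lambda\equiv Y_m\,x^\lambda\pmod{W'_\lambda}.
$$
*The element $Y_m$ preserves the space $U_\tau^H$ of $H$-fixed vectors. The eigenvalues of $\mathcal P_m$ on the $\tau$-isotypic component of $W_\lambda/W'_\lambda$, counted with algebraic multiplicity, are those of $Y_m$ on $U_\tau^H$, each repeated $\dim\tau$ times.*

The proof rests on the recurrence (5) below. It needs no central idempotent, no sum over monomials, no combinatorial identification of weights and no separate treatment of repeated parts. In proving (a), we also avoid the commutativity of Dunkl operators and the direct verifications in [DG, Lemma 7.1].

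Several ingredients are known, and we reprove them. The triangularity formula (4) and the telescoping in (7) appear in [DG]. Lemma 3 goes back to [D1, H], and its proof is the usual one. Sums of resolvents of such operators were used by Bernard, Gaudin, Haldane and Pasquier [BGHP]; see also Nazarov and Sklyanin [NS]. Recurrence (5) is a vector-valued relative of Liu's. Deducing commutativity from triangularity and self-adjointness is a standard device in Heckman–Opdam theory; see [O, §2].

## 2. The eigenvalues

### Proof of Theorem 2

**Step 1: leading terms.** For $\alpha>\beta$,

$$
\frac{x_i}{x_i-x_j}\bigl(x_i^\alpha x_j^\beta-x_i^\beta x_j^\alpha\bigr)=x_i^\alpha x_j^\beta+\sum_{0<k<\alpha-\beta}x_i^{\alpha-k}x_j^{\beta+k}.
$$

Moving two exponents strictly closer together, while keeping their sum, strictly lowers the associated partition in dominance order. Hence, for every monomial $x^\gamma\in V_\lambda$,

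$$
\pi_ix^\gamma\equiv\bigl(\gamma_i+\theta\,\#\{j:\gamma_j<\gamma_i\}\bigr)x^\gamma-\theta\sum_{j:\,\gamma_j>\gamma_i}s_{ij}x^\gamma\pmod{W'_\lambda}. \tag{4}
$$

This holds for every $\lambda$, so $\pi_i$ preserves $W_\lambda$ and $W'_\lambda$. We work in the quotient $V=W_\lambda/W'_\lambda$, which is $V_\lambda$ as an $S_N$-module. Let $v$ be the class of $x^\lambda$.

**Step 2: the recurrence.** For $i\in B_a$, formula (4) with $\gamma=\lambda$ reads

$$
(u-\pi_i)v=(u-\tilde\ell_a)v+\theta\sum_{j\in B_1\cup\dots\cup B_{a-1}}s_{ij}v .
$$

Apply the formal series $(u-\pi_i)^{-1}=\sum_{m\ge0}\pi_i^mu^{-m-1}$, and use $\pi_is_{ij}=s_{ij}\pi_j$. For the vectors $v_i=(u-\pi_i)^{-1}v$ we get

$$
\boxed{\;v_i=\frac1{u-\tilde\ell_a}\Bigl(v-\theta\sum_{j\in B_1\cup\dots\cup B_{a-1}}s_{ij}\,v_j\Bigr).\;} \tag{5}
$$

A chain with largest point $i$ is either $\{i\}$, or $I'\cup\{i\}$ for a chain $I'$ whose largest point $j$ lies in an earlier block. In the second case its cycle is $s_{ij}c_{I'}$. So (5) gives, by induction on $a$,

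$$
v_i=\sum_{I:\ \max I=i}\ \frac{(-\theta)^{|I|-1}}{\prod_{b\in A(I)}(u-\tilde\ell_b)}\;c_Iv. \tag{6}
$$

Sum over $i$ and take the coefficient of $u^{-m-1}$. By (1), the result is $\mathcal P_mv=Y_mv$.

**Step 3: the isotypic component.** Write the $\tau$-isotypic component of $V$ as $U_\tau\otimes M$. By Schur's lemma, $\mathcal P_m$ acts on it as $1\otimes Q$. The transpose of $Q$ is the map $\varphi\mapsto\varphi\circ\mathcal P_m$ on $M^*=\operatorname{Hom}_{S_N}(V,U_\tau)$.

The vectors $gv$, for $gH\in S_N/H$, form a basis of $V$. Hence $\varphi\mapsto\varphi(v)$ identifies $M^*$ with $U_\tau^H$. Since

$$
\varphi(\mathcal P_mv)=\varphi(Y_mv)=Y_m\varphi(v),
$$

the transpose of $Q$ is identified with $Y_m$ acting on $U_\tau^H$. ∎

### The formulas (2) and (3)

The idempotent $e$ projects $U_\tau$ onto $U_\tau^H$. By Theorem 2, the trace of $\mathcal P_m$ on the $\tau$-isotypic component of $V$ is therefore

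$$
\dim\tau\cdot\chi^\tau(Y_me).
$$

There are $\prod_{a\in A}n_a$ chains with $A(I)=A$, so this is the right side of (2).

For $\tau=(N)$ the component is a line, and every $c_I$ acts on $U_\tau$ as $1$. By (1), the eigenvalues $\varepsilon_m$ of $\mathcal P_m$ on this line satisfy

$$
1-\theta\sum_{m\ge0}\frac{\varepsilon_m}{u^{m+1}}=\prod_{a=1}^p\Bigl(1-\frac{n_a\theta}{u-\tilde\ell_a}\Bigr)=\prod_{i=1}^N\Bigl(1-\frac{\theta}{u-\ell_i}\Bigr). \tag{7}
$$

The last product telescopes within each block, because the $\ell_i$ with $i\in B_a$ are $\tilde\ell_a,\tilde\ell_a+\theta,\dots,\tilde\ell_a+(n_a-1)\theta$. Expanding it shows that $\varepsilon_m$ is the right side of (3). Identity (7) is also the generating function of [DG, Proposition 3.2].

## 3. The eigenfunctions

It remains to show that these eigenvalues belong to joint polynomial eigenfunctions. Assume for now that $\theta>0$. On the torus $|x_1|=\dots=|x_N|=1$ with Haar measure, define the $S_N$-invariant inner product

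$$
\langle f,g\rangle=\int f\,\bar g\,w,\qquad w=\prod_{j<k}|x_j-x_k|^{2\theta}.
$$

As in [DG], we use the standard characterization of the Jack polynomial with parameter $1/\theta$ [M, VI.10]. Up to a scalar, $J_\lambda$ is the nonzero symmetric element of $W_\lambda$ orthogonal to all symmetric elements of $W'_\lambda$. In the monic normalization its coefficients lie in $\mathbb Q(\theta)$.

**Lemma 3.** *Each $\pi_i$ is self-adjoint.*

*Proof.* Fix $i$. Put $q_j=x_i/(x_i-x_j)$ and $\delta=x_i\partial_i=-\sqrt{-1}\,\partial/\partial(\arg x_i)$. Then

$$
\pi_i=K-\theta\sum_{j\ne i}q_js_{ij},\qquad K=\delta+\theta\sum_{j\neq i}q_j .
$$

The bound $|q_j|w=O(|x_i-x_j|^{2\theta-1})$ makes all the integrals below absolutely convergent and justifies integration by parts.

On the torus, interchanging $x_i$ and $x_j$ turns $q_j$ into $\bar q_j$. Hence $\langle q_js_{ij}f,g\rangle=\langle f,q_js_{ij}g\rangle$. Also $\delta\bar g=-\overline{\delta g}$ and $\delta w=\theta\sum_{j\ne i}(q_j-\bar q_j)w$, so

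$$
0=\int\delta(f\bar gw)=\langle Kf,g\rangle-\langle f,Kg\rangle. \qquad∎
$$

**Lemma 4.** *The operators $\mathcal P_m$ commute.*

*Proof.* We may assume $N\ge2$. List the monomials of a given degree so that $V_\mu$ precedes $V_\lambda$ when $\mu\prec\lambda$. Within each $V_\lambda$, use decreasing lexicographic order. Thus $s_{ij}x^\gamma$ precedes $x^\gamma$ when $i<j$ and $\gamma_i<\gamma_j$.

By (4), $\pi_1$ is triangular in this basis. So is $\pi_2+\theta s_{12}$: the only monomial in its action on $x^\gamma$ that could come later than $x^\gamma$ is $s_{12}x^\gamma$ with $\gamma_1>\gamma_2$, and that term cancels. After Gram–Schmidt orthonormalization, both matrices are triangular and Hermitian, hence diagonal. So the two operators commute.

Conjugating by $S_N$, we see that $\pi_i+\theta s_{ij}$ commutes with $\pi_j$ whenever $i\ne j$. Therefore

$$
[\pi_i,\pi_j^m]=-\theta[s_{ij},\pi_j^m]=-\theta[\pi_i^m,s_{ij}].
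$$

Let $L$ and $R$ be the commuting operations of left and right multiplication by $\pi_i$. The last identity says that $(L-R)\pi_j^m=-\theta(L^m-R^m)s_{ij}$. Applying the polynomial $(L^k-R^k)/(L-R)$ gives

$$
[\pi_i^k,\pi_j^m]=-\theta\,\frac{(L^k-R^k)(L^m-R^m)}{L-R}\,s_{ij},
$$

which is symmetric in $k$ and $m$. Summing over $i\neq j$ gives $[\mathcal P_k,\mathcal P_m]=[\mathcal P_m,\mathcal P_k]$, so this commutator vanishes. ∎

### Proof of Theorem 1

**(a)** Let $E_\lambda$ be the orthogonal complement of $W'_\lambda$ in $W_\lambda$. It is stable under $S_N$ and, by Lemma 3, under the $\mathcal P_m$. The projection $E_\lambda\to W_\lambda/W'_\lambda$ is an isomorphism respecting both actions. By induction on the dominance order, the polynomial ring is the direct sum of the $E_\lambda$.

The commuting self-adjoint operators $\mathcal P_m$ preserve the $\tau$-isotypic component of $E_\lambda$, which lies in $V_{\lambda;\tau}+W'_\lambda$. Take the $F_{\lambda,\tau,r}$ to be a joint eigenbasis of this component.

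**(b)** Take any basis as in (a). In each degree, its matrix relative to $\bigoplus V_{\lambda;\tau}$ is invertible and block triangular, with square diagonal blocks. These blocks are therefore invertible. So, for fixed $\lambda$ and $\tau$, the classes of the $F_{\lambda,\tau,r}$ form an eigenbasis of the $\tau$-isotypic component of $W_\lambda/W'_\lambda$. The left side of (2) is thus the trace computed in Section 2.

**(c)** Since $J_\lambda$ is symmetric, $\langle J_\lambda,f\rangle$ is unchanged when $f$ is averaged over $S_N$. Hence $J_\lambda\perp W'_\lambda$, and $J_\lambda$ spans the line of symmetric elements of $E_\lambda$. It is therefore an eigenfunction, with the eigenvalue $\varepsilon_m$ computed in Section 2.

**Formal $\theta$.** Section 2 applies unchanged. In each degree, the matrices of the $\mathcal P_m$ and the coefficients of the monic $J_\lambda$ lie in $\mathbb Q(\theta)$. Embed this field in $\mathbb R$ by sending $\theta$ to a positive transcendental number. The case already proved then gives (c). It also shows that the matrices commute and have squarefree minimal polynomials, so they are jointly diagonalizable over the algebraic closure.

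Extend a joint eigenbasis of the $\tau$-isotypic component of $W'_\lambda$ to one of the $\tau$-isotypic component of $W_\lambda$. The added vectors are the $F_{\lambda,\tau,r}$ required in (a), and (b) follows as before. ∎

## 4. An example beyond the trace

Let $N=3$, $\lambda_1>\lambda_2>\lambda_3$ and $\tau=(2,1)$. In [DG, §6], the individual eigenvalues in this case required a separate computation with $4\times4$ or $6\times6$ matrices. Theorem 2 gives them directly.

Put $h=h_{m-2}(\ell_1,\ell_2,\ell_3)$. For $\{i,j,k\}=\{1,2,3\}$ we have $h_{m-1}(\ell_i,\ell_j)=h_{m-1}(\ell_1,\ell_2,\ell_3)-\ell_kh$. On the two-dimensional module $U_\tau$ the three transpositions sum to zero, so

$$
Y_m=\ell_1^m+\ell_2^m+\ell_3^m+\theta hZ,\qquad Z=\ell_1s_{23}+\ell_2s_{13}+\ell_3s_{12}+\theta c_{\{1,2,3\}} .
$$

The character values $2,0,-1$ give $\operatorname{tr}Z=-\theta$ and $\operatorname{tr}Z^2=\sum_{i<j}(\ell_i-\ell_j)^2-\theta^2$. The eigenvalues of $\mathcal P_m$ are therefore

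$$
\ell_1^m+\ell_2^m+\ell_3^m+\frac{\theta h}2\Biggl(-\theta\pm\sqrt{2\sum_{i<j}(\ell_i-\ell_j)^2-3\theta^2}\Biggr),
$$

each taken twice, in agreement with [DG].
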